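\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Birational Contractions of Manifolds with Pseudo-effective Tangent Bundle}
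\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{pseudo-effective tangent bundle, Fano type, toric vector bundles}
\subjclass[2020]{14J45, 14J60, 14E30, 14M25}

\begin{abstract}
Matsumura and Zhong asked whether every rationally connected projective manifold with pseudo-effective tangent bundle has a birational morphism onto a variety of Fano type. We show that the answer is negative in every dimension at least three, and that it stays negative under two natural weakenings. First, we give almost homogeneous projective bundles over $\PP^2$ that have no birational contraction, even a rational one, onto a variety of Fano type or of Calabi--Yau type. Second, we construct an almost homogeneous manifold of Picard number two none of whose birational contractions has a finitely generated Cox ring.
\end{abstract}

\maketitle

\section{Introduction}

A basic difficulty in classifying varieties by the positivity of their tangent bundle is that the strong notions of positivity allow very few examples, while the weak ones are hard to use. For instance, a rationally connected manifold with nef tangent bundle is Fano \cite{DPS}, but already the blow-up of $\PP^2$ at a point fails this hypothesis.

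Pseudo-effectivity is a useful compromise. It holds for all almost homogeneous manifolds, and it still has a structure theory: Hosono, Iwai and Matsumura \cite{HIM} showed that a projective manifold with pseudo-effective tangent bundle fibres smoothly over an \'etale quotient of an abelian variety, with rationally connected fibres. The condition also arises in dynamics. Matsumura and Zhong \cite[Theorem~1.1]{MZ} proved that an int-amplified endomorphism forces the tangent bundle to be pseudo-effective.

One is therefore led to the rationally connected case. By a theorem of Yoshikawa \cite{Yos}, a rationally connected manifold with an int-amplified endomorphism is of Fano type, and one might expect pseudo-effectivity alone to give the same conclusion. Matsumura and Zhong showed that it does not \cite[Theorem~1.9]{MZ}, and they proposed the following revision.

\begin{problem}[{\cite[Problem~1.10]{MZ}}]\label{prob:MZ}
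Let $X$ be a rationally connected projective manifold with pseudo-effective tangent bundle.
\begin{enumerate}
\item Is $-K_X$ big?
\item Is there a birational morphism $X\to Y$ with $Y$ Fano, or at least of Fano type?
\end{enumerate}
\end{problem}

In this paper we settle part (2). We do not settle part (1); all of our examples have big anticanonical divisor.

Our first result concerns the following family. For $n\geq 3$ and $d\geq 1$, define a vector bundle $\E_{n,d}$ of rank $n-1$ on $\PP^2$ by
\begin{equation}\label{eq:def}
0\longrightarrow \OO(-d)\xrightarrow{\;(x_0^{2d},\,x_1^d,\,x_2^d,\,0,\ldots,0)\;}\OO(d)\oplus\OO^{\oplus (n-1)}\longrightarrow \E_{n,d}\longrightarrow 0,
\end{equation}
and put $X_{n,d}=\PP(\E_{n,d})$. This is a rational manifold of dimension $n$ and Picard number two.

\begin{theorem}\label{thm:A}
For all $n\geq 3$ and $d\geq 1$, the tangent bundle of $X_{n,d}$ is generically globally generated, and in particular pseudo-effective. Moreover:
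\begin{enumerate}
\item If $d\leq 2$, then $X_{n,d}$ is of Fano type.
\item If $d\geq 3$ and $X_{n,d}\dashrightarrow Y$ is a birational contraction, then there is no log canonical pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ nef. In particular, $Y$ is neither of Fano type nor of Calabi--Yau type.
\end{enumerate}
\end{theorem}

Birational contractions include birational morphisms, as well as all compositions of flips and divisorial contractions. We thus obtain a complete answer to the second question.

\begin{corollary}\label{cor:main}
Problem~\ref{prob:MZ}(2) has a positive answer in dimension $n$ if and only if $n\leq 2$. For every $n\geq 3$ there are almost homogeneous counterexamples of Picard number two, and there are no counterexamples of Picard number one.
\end{corollary}

The bundle $\E_{n,d}$ is the pullback of the toric bundle $\E_{n,1}$ under the $d$th toric Frobenius map of $\PP^2$. The idea behind Theorem~\ref{thm:A} is that this pullback preserves the symmetries that produce a dense orbit, while it forces a rigid divisor to appear in every anticanonical boundary with a coefficient and a multiplicity that grow with $d$.

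The varieties themselves belong to well-studied classes. Toric bundles of rank two on $\PP^2$ were described by Kaneyama \cite{Kan}. Each $X_{n,d}$ carries a torus action of complexity one, and such manifolds of Picard number two were classified by Fahrner, Hausen and Nicolussi \cite{FHN}; for automorphism groups in complexity one see \cite{AHHL}. The bound $d\leq 2$ agrees with the criterion of \cite{ABHW} and \cite{GOST} in terms of platonic triples, applied to $(2d,d,d)$. Our proof is direct and does not use these results.

Varieties of Fano type have finitely generated Cox rings \cite[Corollary~1.3.2]{BCHM}. Hence another way to weaken Problem~\ref{prob:MZ}(2) is to ask only that $Y$ be a Mori dream space. Our second result rules this out too.

\begin{theorem}\label{thm:B}
There is a toric vector bundle on $\PP^{15}$ whose projectivization $X$ is almost homogeneous and has the following property: for every birational contraction $X\dashrightarrow Y$, the Cox ring of $Y$ is not finitely generated.
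\end{theorem}

Here we use an idea of Gonz\'alez, Hering, Payne and S\"u{\ss} \cite{GHPS}, who encode blow-ups of projective space in the filtrations of a toric bundle. To control all birational contractions we need the base to have Picard number one. On projective space these filtrations define only a reflexive sheaf, so we embed that sheaf in a vector bundle in such a way that the failure of finite generation survives.

Section~2 fixes definitions and notation. Section~3 proves a numerical obstruction to the existence of contractions onto log canonical pairs. We apply it in Section~4 to obtain Theorem~\ref{thm:A} and Corollary~\ref{cor:main}, and we prove Theorem~\ref{thm:B} in Section~5. All varieties are defined over $\CC$.

\section{Background}

\subsection{Positivity}
A vector bundle is \emph{generically globally generated} if its global sections span its fibre at a general point.

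\begin{definition}[{see \cite{HIM} and \cite[Section~2.2]{MZ}}]
A vector bundle $\E$ on a projective manifold is \emph{pseudo-effective} if there is an ample line bundle $\mathcal{A}$ such that $\Sym^m\E\otimes\mathcal{A}$ is generically globally generated for all $m\geq 1$.
\end{definition}

This is the notion used in Problem~\ref{prob:MZ}. It is stronger than pseudo-effectivity of the tautological line bundle. A generically globally generated bundle is pseudo-effective, since any very ample $\mathcal{A}$ will do. A projective manifold $X$ is \emph{almost homogeneous} if $\operatorname{Aut}^0(X)$ has a dense orbit, or equivalently if $T_X$ is generically globally generated.

\subsection{Birational geometry}
We follow \cite{KM}. A \emph{pair} $(Y,\Delta)$ consists of a normal projective variety and an effective $\QQ$-divisor such that $K_Y+\Delta$ is $\QQ$-Cartier. For a resolution $q\colon W\to Y$ we write
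\[
K_W+\Delta_W=q^*(K_Y+\Delta),\qquad q_*\Delta_W=\Delta.
\]
The pair is \emph{log canonical} (resp.\ \emph{klt}) if, for every $W$, all coefficients of $\Delta_W$ are $\leq 1$ (resp.\ $<1$). The variety $Y$ is of \emph{Fano type} if there is a klt pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample. It is of \emph{Calabi--Yau type} if there is a log canonical pair $(Y,\Delta)$ with $K_Y+\Delta\equiv 0$.

\begin{definition}
A birational map $\varphi\colon X\dashrightarrow Y$ of normal projective varieties is a \emph{birational contraction} if $\varphi^{-1}$ contracts no divisor.
\end{definition}

By Zariski's main theorem, such a map restricts to an isomorphism $X_0\to Y_0$ of open subsets with $\codim(Y\setminus Y_0)\geq 2$. The prime divisors contracted by $\varphi$ are those contained in $X\setminus X_0$.

\begin{lemma}[Negativity lemma, {\cite[Lemma~3.39]{KM}}]\label{lem:neg}
Let $p\colon W\to X$ be a birational morphism of projective manifolds and $N$ a nef $\QQ$-divisor on $W$. Then $p^*p_*N-N$ is effective.
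\end{lemma}

If $Y$ is a normal variety whose class group is free of finite rank, its \emph{Cox ring} is $\Cox(Y)=\bigoplus_{G\in\Cl(Y)}H^0(Y,\OO_Y(G))$, defined by choosing divisors that represent a basis of $\Cl(Y)$. Neither $\Cl(Y)$ nor $\Cox(Y)$ changes when a closed subset of codimension at least two is removed.

\subsection{Projective bundles}
Let $\E$ be a vector bundle of rank $r\geq 2$ on $\PP^k$. We write $\pi\colon\PP(\E)\to\PP^k$ for the bundle of one-dimensional quotients, $L$ for the class of $\OO_{\PP(\E)}(1)$, and $H$ for the pullback of the hyperplane class. Then $L$ and $H$ form a basis of the Picard group, and
\begin{equation}\label{eq:pb}
K_{\PP(\E)}\sim -rL+(c_1(\E)-k-1)H,\qquad H^0(\PP(\E),mL+jH)=H^0(\PP^k,(\Sym^m\E)(j))
\end{equation}
for $m\geq 0$. There are no nonzero sections for $m<0$. If $\E$ is globally generated, then $L$ is base point free, and $aL+bH$ is ample for all $a,b>0$.

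The bundle $\E$ is \emph{toric} if the action of the diagonal torus lifts linearly to $\E$. The $d$th \emph{toric Frobenius map} of $\PP^k$ is $[x_0:\cdots:x_k]\mapsto[x_0^d:\cdots:x_k^d]$.

\section{Properties of birational contractions}

In this section we show how a single rigid divisor can control all birational contractions of a manifold at once. We begin with a standard observation.

\begin{lemma}\label{lem:rigid}
Let $X$ be a projective manifold and $\varphi\colon X\dashrightarrow Y$ a birational contraction. If $\varphi$ contracts a prime divisor $G$, then $h^0(X,G)=1$.
\end{lemma}

\begin{proof}
A rational function with poles only along $G$ is regular on $X_0\cong Y_0$. Since $Y$ is normal and $Y\setminus Y_0$ has codimension at least two, it is regular on $Y$, and hence constant.
\end{proof}

We may now state the obstruction.

\begin{proposition}\label{prop:obstruction}
Let $X$ be a projective manifold, $D\subset X$ a prime divisor and $\gamma$ a numerical class of curves. Assume that:
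\begin{enumerate}
\item[(a)] every prime divisor $G\neq D$ satisfies $h^0(X,G)\geq 2$;
\item[(b)] every point of $D$ lies on an irreducible curve of class $\gamma$, and $D\cdot\gamma<0$.
\end{enumerate}
Suppose that there are a birational contraction $\varphi\colon X\dashrightarrow Y$ and a log canonical pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ nef. Then every smooth irreducible closed subvariety $Z\subseteq D$ satisfies
\[
\frac{K_X\cdot\gamma}{-D\cdot\gamma}\;\mult_ZD\;\leq\;\codim_XZ.
\]
\end{proposition}

\begin{proof}
We first note a consequence of (b). If $B$ is an effective $\QQ$-divisor whose support does not contain $D$, then some irreducible curve of class $\gamma$ is not contained in that support. Therefore
\begin{equation}\label{eq:nonneg}
B\cdot\gamma\geq 0.
\end{equation}

Choose a projective manifold $W$ with birational morphisms $p\colon W\to X$ and $q\colon W\to Y$ such that $q=\varphi\circ p$ and $p$ factors through the blow-up of $Z$. Fix a canonical divisor $K_W$, and let $K_X$ and $K_Y$ be its pushforwards. The $\QQ$-divisor
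\[
N:=-q^*(K_Y+\Delta)=-(K_W+\Delta_W)
\]
is nef. Write $p_*\Delta_W=cD+B$, where $D$ is not a component of $B$. By (a) and Lemma~\ref{lem:rigid}, no prime divisor other than $D$ is contracted by $\varphi$. Thus each coefficient of $B$ is a coefficient of $\Delta$, and $B$ is effective. Pushing forward the definition of $N$ gives
\begin{equation}\label{eq:push}
K_X+cD+B+p_*N=0.
\end{equation}

Let $A$ be an ample divisor on $W$ and $\varepsilon>0$ a rational number. Since $N+\varepsilon A$ is ample, it is $\QQ$-linearly equivalent to an effective $\QQ$-divisor whose support does not contain the strict transform of $D$. By \eqref{eq:nonneg} we have $p_*(N+\varepsilon A)\cdot\gamma\geq 0$, and letting $\varepsilon\to 0$ gives $p_*N\cdot\gamma\geq 0$. Intersecting \eqref{eq:push} with $\gamma$, we obtain $(K_X+cD)\cdot\gamma\leq 0$, that is,
\begin{equation}\label{eq:c}
c\geq \frac{K_X\cdot\gamma}{-D\cdot\gamma}.
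\end{equation}

Finally, pulling back \eqref{eq:push} gives
\[
\Delta_W=(p^*K_X-K_W)+c\,p^*D+p^*B+(p^*p_*N-N).
\]
The last two terms are effective, the second of them by Lemma~\ref{lem:neg}. Let $F\subset W$ be the strict transform of the exceptional divisor of the blow-up of $Z$. Its coefficient in $\Delta_W$ is then at least $1-\codim_XZ+c\mult_ZD$. Since $(Y,\Delta)$ is log canonical, this coefficient is at most $1$. Hence $c\mult_ZD\leq\codim_XZ$, and the result follows from \eqref{eq:c}.
\end{proof}

\section{Frobenius pullbacks over the projective plane}

Throughout this section $X=X_{n,d}$, with $n\geq 3$ and $d\geq 1$. The first map in \eqref{eq:def} vanishes nowhere, so $\E_{n,d}$ is a globally generated vector bundle of rank $n-1$ with first Chern class $2d$. By \eqref{eq:pb},
\begin{equation}\label{eq:K}
K_X\sim -(n-1)L+(2d-3)H.
\end{equation}

Let $y_0,\ldots,y_{n-1}$ be the fibre coordinates of $\PP(\OO(d)\oplus\OO^{\oplus(n-1)})$. Thus $y_0$ has class $L-dH$, and $y_1,\ldots,y_{n-1}$ have class $L$. In these coordinates $X$ is the hypersurface
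\begin{equation}\label{eq:X}
x_0^{2d}y_0+x_1^dy_1+x_2^dy_2=0.
\end{equation}

\subsection{Vector fields}

\begin{lemma}\label{lem:fields}
The tangent bundle of $X$ is generically globally generated.
\end{lemma}

\begin{proof}
Consider the following one-parameter groups, where $t\in\CC^*$, $\lambda\in\CC$, and coordinates that are not displayed are fixed:
\begin{align*}
(x_i,y_i)&\mapsto (tx_i,\;t^{-d}y_i) &&\text{for } i=1,2,\\
y_k&\mapsto ty_k &&\text{for } 3\leq k\leq n-1,\\
(y_1,y_2)&\mapsto (y_1+\lambda x_2^dy_0,\;y_2-\lambda x_1^dy_0).
\end{align*}
They act on the ambient projective bundle; for the last one, this is because $x_i^dy_0$ has class $L$. Each preserves \eqref{eq:X}, so we obtain $n$ global vector fields on $X$.

On the open set $x_0x_2y_0\neq 0$ we may normalize $x_0=y_0=1$ and solve \eqref{eq:X} for $y_2$. The functions $x_1,x_2,y_1,y_3,\ldots,y_{n-1}$ are then coordinates on $X$, in which the vector fields read
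\[
x_1\partial_{x_1}-d\,y_1\partial_{y_1},\qquad x_2\partial_{x_2},\qquad y_k\partial_{y_k}\ \ (3\leq k\leq n-1),\qquad x_2^d\,\partial_{y_1}.
\]
Their determinant is $\pm x_1x_2^{d+1}\prod_{k\geq 3}y_k$, which is not identically zero.
\end{proof}

\subsection{The rigid divisor}
Let $D\subset X$ be the divisor $y_0=0$. It has class $L-dH$, and
\[
D=\{x_1^dy_1+x_2^dy_2=0\}\subset\PP^2\times\PP^{n-2},
\]
where $H$ and $L$ restrict to the hyperplane classes of the two factors. This equation is irreducible, so $D$ is prime.

Let $Z=\{x_1=x_2=0\}$ be the fibre of $X$ over $[1:0:0]$. It is smooth of codimension two. On the chart $x_0=1$, equation \eqref{eq:X} determines $y_0$. This identifies the chart with $\mathbb{A}^2\times\PP^{n-2}$, where $Z=\{0\}\times\PP^{n-2}$ and $D$ has the equation above. Hence
\begin{equation}\label{eq:mult}
\mult_ZD=d.
\end{equation}

\begin{lemma}\label{lem:hyp}
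Let $\gamma$ be the numerical class with $H\cdot\gamma=1$ and $L\cdot\gamma=0$. Then $D$ and $\gamma$ satisfy (a) and (b) of Proposition~\ref{prop:obstruction}, and
\[
D\cdot\gamma=-d,\qquad K_X\cdot\gamma=2d-3.
\]
\end{lemma}

\begin{proof}
The intersection numbers follow from $D\sim L-dH$ and \eqref{eq:K}. For fixed $y\in\PP^{n-2}$, the equation of $D$ does not involve $x_0$, so its zero set in $\PP^2$ is a union of lines through $[1:0:0]$. Thus $D$ is covered by curves $\ell\times\{y\}$ with $\ell$ a line. These have class $\gamma$, which proves (b).

Now let $G\sim mL+jH$ be a prime divisor different from $D$. We have $m\geq 0$ because $G$ is effective. We have $j=G\cdot\gamma\geq 0$ because one of the curves $\ell\times\{y\}$ is not contained in $G$. Hence $G$ is a base point free divisor with nonzero class, and $h^0(X,G)\geq 2$. This proves (a).
\end{proof}

\subsection{Proofs of the main results}

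\begin{proof}[Proof of Theorem~\ref{thm:A}]
The assertion about the tangent bundle is Lemma~\ref{lem:fields}.

We prove (2) first. Suppose that $X\dashrightarrow Y$ is a birational contraction and that $(Y,\Delta)$ is log canonical with $-(K_Y+\Delta)$ nef. By Lemma~\ref{lem:hyp} we may apply Proposition~\ref{prop:obstruction} to $Z$. Using \eqref{eq:mult}, we obtain
\[
\frac{2d-3}{d}\cdot d\leq 2,
\]
and so $d\leq 2$.

It remains to prove (1). If $d=1$, then $-K_X\sim(n-1)L+H$ is ample. If $d=2$, then
\[
-\Bigl(K_X+\tfrac34D\Bigr)\sim_{\QQ}\Bigl(n-\tfrac74\Bigr)L+\tfrac12H
\]
is ample, and we must check that $(X,\frac34D)$ is klt. The divisor $D$ is smooth away from $Z$. The blow-up of $\mathbb{A}^2\times\PP^{n-2}$ along $Z$ is a line bundle over $\PP^1\times\PP^{n-2}$, whose zero section is the exceptional divisor. The strict transform of $D$ is the preimage of the smooth hypersurface
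\[
\{u_1^2y_1+u_2^2y_2=0\}\subset\PP^1\times\PP^{n-2}.
\]
So the blow-up of $Z$ is a log resolution. On it, the exceptional divisor has coefficient $2\cdot\frac34-1=\frac12$ and the strict transform of $D$ has coefficient $\frac34$. Therefore the pair is klt.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The only rationally connected curve is $\PP^1$. A rationally connected surface is rational, so it has a birational morphism onto $\PP^2$ or a Hirzebruch surface. These are projective toric varieties, and hence of Fano type. If $X$ is rationally connected of Picard number one, then $K_X$ is negative on a free rational curve, so $X$ is Fano.

For $n\geq 3$ and $d\geq 3$, the manifold $X_{n,d}$ is rational and almost homogeneous of Picard number two. By Theorem~\ref{thm:A} it has no birational morphism onto a variety of Fano type.
\end{proof}

\begin{remark}
We have $-K_X\sim(n-1)D+((n-3)d+3)H$. This is the sum of an effective $\QQ$-divisor and a small positive multiple of the ample divisor $D+(d+1)H$, so it is big. This agrees with the theorem of Fu and Zhang \cite{FZ} that a projective manifold which is almost homogeneous under a linear algebraic group has big anticanonical divisor. Their theorem also applies to the example in the next section.
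\end{remark}

\section{Contractions with infinitely generated Cox ring}

Our goal in this section is to prove Theorem~\ref{thm:B}. The input is the following theorem of Nagata.

\begin{theorem}[{\cite{Nag}}]\label{thm:nagata}
Let $p_0,\ldots,p_{15}$ be very general points of $\PP^2$. Every nonzero form $f$ of degree $m\geq 1$ satisfies $\sum_i\mult_{p_i}f<4m$.
\end{theorem}

\subsection{The construction}
Fix such points, and choose vectors in $\CC^3$ representing them, again denoted $p_i$. Let $V$ be the space of linear forms on $\CC^3$. We embed $V$ in $\CC^{16}$ by $v\mapsto(v(p_i))_i$, and let $Q=\CC^{16}/V$, which has dimension $13$.

On $\PP^{15}$, with coordinates $x_0,\ldots,x_{15}$, put $\G=(Q\otimes\OO(-13))^{\oplus16}$ and consider the maps
\begin{align*}
\alpha&\colon\OO(-1)^{\oplus16}\to Q\otimes\OO, & (z_i)_i&\mapsto (x_iz_i)_i \bmod V,\\
\beta&\colon\G\to Q\otimes\OO, & (r_i)_i&\mapsto\textstyle\sum_ix_i^{13}r_i.
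\end{align*}
Define
\[
\K=\ker\alpha,\qquad \F=\ker\bigl(\alpha+\beta\colon\OO(-1)^{\oplus16}\oplus\G\to Q\otimes\OO\bigr).
\]
Since $\beta$ is surjective, $\F$ is a subbundle of $\OO(-1)^{\oplus16}\oplus\G$. In particular $\F^\vee$ is globally generated. Both maps are invariant under $(x_i,z_i,r_i)\mapsto(t_ix_i,t_i^{-1}z_i,t_i^{-13}r_i)$, so $\F$ is a toric bundle.

Let $U\subset\PP^{15}$ be the open set where at most one coordinate vanishes. Its complement has codimension two. Any fifteen of the standard basis vectors of $\CC^{16}$ span $Q$, because no $p_i$ is zero. Hence $\alpha$ is surjective over $U$, and there we have an exact sequence of vector bundles
\begin{equation}\label{eq:KFG}
0\to\K|_U\to\F|_U\to\G|_U\to0.
\end{equation}

\subsection{Sections of symmetric powers}

\begin{lemma}\label{lem:K}
Let $m\geq1$. If $H^0(U,(\Sym^m\K)(j))\neq0$, then $j>12m$. On the other hand, this space is nonzero when $m=4\mu+1$ with $\mu\geq 1$ and $j=12m+4$.
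\end{lemma}

\begin{proof}
The map $(z_i)_i\mapsto(x_iz_i)_i$ identifies $\K$ with the subsheaf of $V\otimes\OO$ consisting of those $v$ for which $v(p_i)$ vanishes along $x_i=0$ for every $i$. Fix $i$, and choose a basis $v_0,v_1,v_2$ of $V$ with $v_0(p_i)=1$ and $v_1(p_i)=v_2(p_i)=0$. Near a point of $U\cap\{x_i=0\}$, the sheaf $\K$ has basis $x_iv_0,v_1,v_2$, where we regard $x_i$ as a local equation. So $\Sym^m\K\subset\Sym^mV\otimes\OO$ has local basis $x_i^av_0^av_1^bv_2^c$ with $a+b+c=m$.

A section of $\Sym^mV\otimes\OO(j)$ over $U$ extends to $\PP^{15}$. It therefore has the form $\sum_{|e|=j}x^ef_e$, where $e=(e_0,\ldots,e_{15})$ runs over exponent vectors and each $f_e$ is a form of degree $m$ on $\CC^3$. By the local description, it is a section of $(\Sym^m\K)(j)$ if and only if
\begin{equation}\label{eq:multcond}
\mult_{p_i}f_e\geq m-e_i\qquad\text{for all $e$ and $i$.}
\end{equation}
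If some $f_e$ is nonzero, then summing over $i$ and applying Theorem~\ref{thm:nagata} gives $16m-j<4m$. This is the first claim.

For the second, let $m=4\mu+1$. The forms of degree $m$ make up a space of dimension $8\mu^2+10\mu+3$, while multiplicity at least $\mu$ at sixteen points imposes at most $8\mu^2+8\mu$ linear conditions. Choose a nonzero form $f$ satisfying them. Then $(x_0\cdots x_{15})^{3\mu+1}f$ satisfies \eqref{eq:multcond}, and its degree in $x$ is $48\mu+16=12m+4$.
\end{proof}

The twist by $-13$ in $\G$ is chosen so that the same bounds hold for $\F$. Put
\[
R=\bigoplus_{m\geq0,\;j\in\ZZ}R_{m,j},\qquad R_{m,j}=H^0(\PP^{15},(\Sym^m\F)(j)).
\]

\begin{proposition}\label{prop:R}
If $R_{m,j}\neq0$ and $(m,j)\neq(0,0)$, then $j>12m$. The $\CC$-algebra $R$ is not finitely generated.
\end{proposition}

\begin{proof}
The inequality is clear for $m=0$, so let $m\geq1$. By \eqref{eq:KFG}, the bundle $\Sym^m\F|_U$ has a filtration with quotients $\Sym^a\K\otimes\Sym^{m-a}\G$ for $0\leq a\leq m$. As $\G$ is a sum of copies of $\OO(-13)$, a nonzero element of $R_{m,j}$ shows that
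\[
H^0\bigl(U,(\Sym^a\K)(j-13(m-a))\bigr)\neq0
\]
for some $a$. If $a\geq1$, then Lemma~\ref{lem:K} gives $j>12a+13(m-a)\geq12m$. If $a=0$, then $j\geq13m>12m$.

Suppose that $R$ is finitely generated. Since $R_{0,0}=\CC$, we may take the generators to be bihomogeneous of nonzero bidegree. There is then an $\varepsilon>0$ such that $j\geq(12+\varepsilon)m$ for the bidegree $(m,j)$ of each generator, and hence whenever $R_{m,j}\neq0$. However, $\Sym^m\K|_U$ is a subsheaf of $\Sym^m\F|_U$, and sections of a vector bundle over $U$ extend to $\PP^{15}$. So Lemma~\ref{lem:K} gives $R_{m,12m+4}\neq0$ for arbitrarily large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X=\PP(\OO\oplus\F)$. Let $s\in H^0(X,L)$ be the section given by the summand $\OO$, and let $D=\PP(\F)$ be its zero divisor. Then $X\setminus D=\operatorname{Spec}_{\PP^{15}}\Sym\F$ is the total space of $\F^\vee$.

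Each element of $\Hom(\F,\OO)=H^0(\PP^{15},\F^\vee)$ defines a unipotent automorphism of $\OO\oplus\F$, and so an automorphism of $X$. It acts on $X\setminus D$ by translation. Since $\F^\vee$ is globally generated, these translations act transitively on each fibre of $X\setminus D\to\PP^{15}$. The diagonal torus also acts on $X$, and it has a dense orbit in $\PP^{15}$. Thus $X$ is almost homogeneous.

By \eqref{eq:pb}, we have
\begin{equation}\label{eq:sections}
H^0(X,mL+jH)=\bigoplus_{a=0}^m s^{m-a}R_{a,j},
\end{equation}
so $\Cox(X)$ is the polynomial ring $R[s]$. The class group of $X\setminus D$ is $\ZZ H$, and $H^0(X\setminus D,jH)=\bigoplus_{a\geq0}R_{a,j}$. Hence $\Cox(X\setminus D)=R$. By Proposition~\ref{prop:R}, neither ring is finitely generated.

Let $G\sim mL+jH$ be a prime divisor different from $D$. Its equation is not divisible by $s$, so $R_{m,j}\neq0$ by \eqref{eq:sections}. Proposition~\ref{prop:R} gives $j>0$. Since $G\sim mD+jH$, it follows that $h^0(X,G)\geq2$.

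Now let $\varphi\colon X\dashrightarrow Y$ be a birational contraction. By Lemma~\ref{lem:rigid}, the only divisor that $\varphi$ can contract is $D$. So $Y$ is isomorphic in codimension one either to $X$ or to $X\setminus D$. We conclude that $\Cox(Y)$ is isomorphic to $R[s]$ or to $R$, and is not finitely generated.
\end{proof}

All of our examples are rational. They therefore leave open the following birational form of Problem~\ref{prob:MZ}(2), in which divisors may be extracted as well as contracted.

\begin{question}
Is every rationally connected projective manifold with pseudo-effective tangent bundle birational to a variety of Fano type?
\end{question}

\end{document}
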